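\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bsa}{\boldsymbol{\alpha}}
\newcommand{\bsb}{\boldsymbol{\beta}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\grh}{\widehat{\operatorname{gr}}}
\newcommand{\sig}{\operatorname{sig}}
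\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HFR}{\mathit{HFR}}
\newcommand{\CFR}{\mathit{CFR}}

\begin{document}

\title[Absolute gradings in real Heegaard Floer homology]{Absolute Gradings in Real Heegaard Floer Homology and Their Dependence on Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the branch locus is nullhomologous, Srivastava used the class $S$ of a Seifert surface to put an absolute $\Z/2$ grading on the hat version of real Heegaard Floer homology, and asked whether the result depends on $S$. We construct an absolute grading modulo two for arbitrary real three-manifolds, in all flavors, in every real Spin$^c$-structure in which the relative grading modulo two is defined. The input is a flat line bundle on the complement of the fixed set, and we compute the dependence on it exactly. Comparing the two gradings, we show that Srivastava's depends on $S$ only modulo $4$, and we show by example that it does depend on $S$. Some choice is unavoidable: an equivariant diffeomorphism can act on a nonzero real Floer group with odd degree. For knots in $S^3$, we lift Srivastava's grading to an absolute $\Z$ grading.
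\end{abstract}

\maketitle

\section{Introduction}
The Heegaard Floer groups of Ozsv\'ath and Szab\'o have an absolute $\Z/2$ grading in every Spin$^c$-structure \cite{OS1} and an absolute $\Q$ grading in the torsion ones \cite{OS2}. Neither requires a choice. In \cite{GM1}, Guth and Manolescu introduced real versions $\HFR^\circ(Y,\tau,\w)$ of these groups. Here $Y$ is a closed, connected, oriented three-manifold, $\tau$ is an involution whose fixed set is a nonempty link $C=C_1\cup\dots\cup C_l$, and $\w\subset C$ is a set of basepoints. We allow two cases: $\w$ is a single point and $\circ$ is any of the four flavors, or $\w$ has one point on each $C_i$ and we use the hat flavor. Write $\pi:Y\to X$ for the quotient map, $L=\pi(C)$ for the branch locus, and $\lambda\in H^1(X\setminus L;\Z/2)$ for the class of the cover.

Suppose that $L$ is oriented and ordered, and that $\lambda$ is dual to the reduction of a class $S\in H_2(X,L;\Z)$ with $\partial S=[L]$. Under this hypothesis, Srivastava \cite[Theorem 1.2]{Sri} constructed an absolute $\Z/2$ grading $\grh$ on $\widehat{\HFR}$, with one basepoint on each component. It is left open there whether $\grh$, or the Euler characteristic it defines, depends on $S$. Li and Manolescu \cite{LM} obtained a monopole analogue under the same hypothesis, again with a possible dependence on $S$. Bonciocat \cite{Bon} found the exact obstruction to a \emph{relative} $\Z/2$ grading on this hat version, and raised the problem of making that grading canonical.

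In this paper we replace the hypothesis on $L$ by a necessary and sufficient one, determine the dependence on the auxiliary data, and show that auxiliary data cannot be avoided.

Call a real Spin$^c$-structure $\s$ \emph{even} if
\[\langle c_1(\s),\xi\rangle\equiv 0 \pmod 4\quad\text{for all }\xi\in H_2(Y;\Z)\text{ with }\tau_*\xi=-\xi .\]
This is precisely the condition for the real Maslov index to define a relative $\Z/2$ grading on the generators in $\s$. Torsion structures are always even. The following notion takes the place of $S$.

\begin{definition}
A \emph{quaternionic character} is a homomorphism $\theta:H_1(Y\setminus C;\Z)\to U(1)$ such that $\theta(\tr\gamma)=(-1)^{\lambda(\gamma)}$ for every loop $\gamma$ in $X\setminus L$, where $\tr\gamma$ is the full preimage of $\gamma$.
\end{definition}

For example, a class $S$ as above gives $\theta_S(h)=i^{\,S\cdot\pi(h)}$. In Section 3 we say when $\theta$ is \emph{adapted} to $\s$. This is a condition on the values of $\theta$ on longitudes of $C$, and it is vacuous if $C$ is connected. The structures to which $\theta$ is adapted form a torsor over a finitely generated abelian group $G$, whose torsion subgroup we call $T$. We also use an absolute $\Q$ grading $\gr_R$ in torsion structures, which involves no choices (Proposition \ref{prop:Q}).

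\begin{theorem}\label{thm:main}
Let $(Y,\tau,\w)$ be any pointed real three-manifold, and let $\s$ be a real Spin$^c$-structure.
\begin{enumerate}[(a)]
\item There is a quaternionic character adapted to $\s$ if and only if $\s$ is even.
\item Each such character $\theta$ determines an absolute $\R/2\Z$ grading $\gr_\theta$ on $\HFR^\circ(Y,\tau,\w,\s)$, lifting the relative $\Z/2$ grading. It is natural under diffeomorphisms of $(Y,\tau,\w,\s,\theta)$.
\item Suppose that $\theta$ and $\theta'$ are adapted to $\s$. Then $\chi=\theta'/\theta$ induces a character of $G$, and on $\HFR^\circ(Y,\tau,\w,\s)$ we have
\begin{equation}\label{eq:change}
e^{i\pi(\gr_{\theta'}-\gr_\theta)}=|T|^{-1/2}\sum_{\ft}\chi(\s-\ft)\,e^{i\pi q_\theta(\ft)} .
\end{equation}
The sum is over the torsion structures $\ft$ to which $\theta$ is adapted, and $q_\theta(\ft)$ is the constant value of $\gr_R-\gr_\theta$ in $\ft$.
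\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $\s$ the values of $\gr_\theta$ lie in one coset of $\Z$, so $\lfloor\gr_\theta\rfloor$ is an absolute $\Z/2$ grading in the literal sense. No ordering of $L$ is used. When $C$ is connected, evenness agrees with Bonciocat's condition. With several basepoints that condition is weaker, because it concerns only strips that miss the basepoints.
\end{remark}

The next theorem relates $\gr_\theta$ to $\grh$ and answers the question about $S$. We write $\widehat\chi_S$ for the Euler characteristic defined by $\grh$. The integer $\sigma(L)$ is defined in Section 4. It is independent of $S$, and it is the usual signature for a knot in $S^3$.

\begin{theorem}\label{thm:compare}
Let $L$, $S$ and $\w$ be as in Srivastava's theorem.
\begin{enumerate}[(a)]
\item If $\theta_S$ is adapted to $\s$, then in $\s$ we have
\[\grh=\gr_{\theta_S}+\tfrac38\sigma(L)-\kappa ,\]
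where $\kappa\in\R/2\Z$ depends only on $l$ and $b_1(X)$, and vanishes if $l=1$ and $b_1(X)=0$. In every other real Spin$^c$-structure, the two $\grh$-homogeneous summands have the same dimension.
\item The $\grh$-graded group $\widehat{\HFR}(Y,\tau,\w,\s)$ depends, up to isomorphism, only on $S$ modulo $4$. If $S'=S+2v$ with $v\in H_2(X;\Z)$, and $\theta_S$ and $\theta_{S'}$ are both adapted to $\s$, then the change in $\grh$ is given by \eqref{eq:change} with $\chi(h)=(-1)^{v\cdot\pi(h)}$.
\item There is a knot with two classes $S$ and $S'$, defining the same double cover, whose total Euler characteristics satisfy $|\widehat\chi_S|=2$ and $|\widehat\chi_{S'}|=6$.
\end{enumerate}
\end{theorem}

One might hope that a better construction needs no choice at all, as in the ordinary theory. In torsion structures $\gr_R$ achieves this, but in general it is impossible. Recall that the based equivariant mapping class group acts on $\HFR^\circ$ \cite{GM2}.

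\begin{theorem}\label{thm:odd}
There exist a pointed real three-manifold $(Y,\tau,w)$ with connected fixed set, an even structure $\s$ with $\widehat{\HFR}(Y,\tau,w,\s)\neq0$, and a diffeomorphism $f$ of $(Y,\tau,w,\s)$ that acts on this group with odd degree. One can arrange either that $(Y,\tau)$ satisfies Srivastava's hypothesis, or that $f$ is the identity near $C$. In particular, the relative $\Z/2$ grading has no absolute lift that is natural under all equivariant diffeomorphisms.
\end{theorem}

Finally, for knots in $S^3$ the grading $\grh$ is the reduction of an integer grading.

\begin{corollary}\label{cor:knots}
Let $K\subset S^3$ be a knot of determinant $D$. Then $D\,(\gr_R+\sigma(K)/8)$ takes integer values on the double branched cover, and
\[(-1)^{\grh}=\Big(\frac{-2}{D}\Big)(-1)^{D(\gr_R+\sigma(K)/8)},\]
where the first factor is the Jacobi symbol.
\end{corollary}

The differential lowers this integer by the odd number $D$. Dividing by $D$ and rounding down, and then adding $0$ or $1$ in each Spin$^c$-structure, turns it into a $\Z$ grading that lifts both $\grh$ and the relative Maslov grading.

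To define $\gr_\theta$ we orient the fixed Lagrangian with coefficients in the flat line bundle $\theta$. This compares any two generators, and leaves one overall phase undetermined. We fix that phase by a Gauss sum of $\gr_R$ over the torsion structures. The Gauss sum plays a role similar to that of the Arf invariant in \cite{LM}.

Section 2 contains background and the construction of $\gr_R$. Section 3 proves Theorem \ref{thm:main}. Section 4 makes the comparison with $\grh$, and Section 5 uses Euler characteristics to produce the examples.

\section{The absolute \texorpdfstring{$\Q$}{Q} grading for real Heegaard Floer homology}

\subsection{Background on real Heegaard Floer homology}
Let $(\Sigma,\bsa,\bsb,\w,\tau)$ be a real Heegaard diagram of genus $g$. Thus $Y=U\cup_\Sigma\tau U$ with $\Sigma=\partial U$, there are $m=g+|\w|-1$ alpha curves, and $\beta_j=\tau\alpha_j$ as oriented curves. Put $F=\Sigma/\tau$ and $M=\operatorname{Sym}^m(\Sigma)$, and let $R$ be the involution of $M$ induced by $\tau$. We use the notation
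\[H=H_1(\Sigma;\Z),\qquad A=\ker\big(H\to H_1(U)\big),\qquad \Lambda^\pm=\{h\in H:\tau h=\pm h\}.\]
Since $\tau$ reverses the orientation of $\Sigma$, the subgroups $\Lambda^\pm$ are Lagrangian summands, and
\[Q(a,a')=\tau a\cdot a'\]
is a symmetric form on the Lagrangian summand $A$.

The complex $\CFR^\circ$ is generated by $\T_\alpha\cap M^R$. A strip $\phi$ from $\x$ to $\y$ with boundary on $\T_\alpha$ and $M^R$ doubles to a strip $\tilde\phi$ with boundary on $\T_\alpha$ and $\T_\beta$. The polynomial variable has degree $-1$, and the relative grading is given by
\[d(\phi)=\mu(\phi)-n_\w(\tilde\phi).\]
By \cite[Section 2.3]{GM1},
\begin{equation}\label{eq:index}
\mu(\tilde\phi)=2\mu(\phi)+\tfrac12\big(\sigma(\x)-\sigma(\y)\big),
\end{equation}
where $\sigma(\x)$ is the signature of the form $\omega(Ru,v)$ on $T_\x\T_\alpha$. A pair $\{z,\tau z\}\subset\x$ contributes a hyperbolic plane to this form. Hence $\sigma(\x)$ is the sum of the local intersection numbers $\beta_j\cdot\alpha_j$ at the points of $\x\cap C$.

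Up to equivariant isotopy, any two diagrams are related by two kinds of moves \cite{GM1,GM2}.
\begin{enumerate}[(i)]
\item \emph{Real isotopies and handleslides.} These move $\T_\alpha$ by an isotopy in the complement of the basepoint divisors \cite{Per}. The chain maps count continuation strips of index zero.
\item \emph{Stabilizations}, either at a free orbit or at a fixed point. The chain map is $\x\mapsto\x\cup\mathbf e$, where $\mathbf e$ consists of the new intersection points. A fixed point stabilization with $\beta_{m+1}\cdot\alpha_{m+1}=\pm1$ changes by $\mp1$ the framing that $\Sigma$ induces on $C$.
\end{enumerate}
An \emph{absolute grading} is a function on the generators of all diagrams that satisfies $\gr(\x)-\gr(\y)=d(\phi)$ for all strips and continuation strips, and is preserved by $\x\mapsto\x\cup\mathbf e$. These conditions concern only homotopy classes, so admissibility plays no role. If handleslide maps are defined by triangles, the arguments below apply with triangles in place of continuation strips.

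We use the term \emph{free stabilization} in a slightly wider sense. Take a boundary parallel arc in $U$ with generic endpoints, drill it out of $U$, and add a neighborhood of its mirror image to $U$. Isotope $\bsa$ off the parallelism disk. The new curves are the meridian $\beta_{m+1}$ of the arc, the boundary $\alpha_{m+2}$ of that disk, and their mirror images. The curve $\beta_{m+1}$ meets the alpha curves in a single point $p$, so the generators are again $\x\cup\mathbf e$, with $\mathbf e=\{p,\tau p\}$. In the quotient, a tube is added to $F$.

\subsection{The definition of the grading}
Let $\gr_\Q$ be the absolute grading of \cite{OS2}. For several basepoints we use the version in \cite{Zem}, normalized so that $\widehat{\mathit{HF}}(S^3,\w)$ is symmetric about zero. For a generator in a torsion structure, set
\[\gr_R(\x)=\tfrac12\gr_\Q(\x)+\tfrac14\big(\sig Q-\sigma(\x)\big).\]
This is the halved grading of \cite[Section 2.5]{GM1}, with a correction term of Gordon--Litherland type \cite{GL} that makes it independent of the diagram.

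\begin{proposition}\label{prop:Q}
The function $\gr_R$ is an absolute $\Q$ grading in every torsion real Spin$^c$-structure.
\end{proposition}

\begin{proof}
For a strip we have $\gr_\Q(\x)-\gr_\Q(\y)=\mu(\tilde\phi)-2n_\w(\tilde\phi)$. The same holds for a continuation strip. Indeed, the difference of the two sides depends only on the Spin$^c$-structure. It is zero because the ordinary continuation map is an isomorphism between two copies of the graded group $\widehat{\mathit{HF}}(Y,\w,\s)$, which is finite dimensional and nonzero. Moves of type (i) do not change $Q$, so \eqref{eq:index} gives $\gr_R(\x)-\gr_R(\y)=d(\phi)$ in both cases.

Stabilizations preserve $\gr_\Q$. A free stabilization adds a hyperbolic plane to $Q$ and preserves $\sigma(\x)$. A fixed point stabilization adds $\beta_{m+1}\cdot\alpha_{m+1}$ to both $\sig Q$ and $\sigma(\x)$.
\end{proof}

\section{The absolute grading modulo two}

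\subsection{The definition of the grading}
By stabilizing next to a basepoint, we assume from now on that $m\geq l+2$. Then $\pi_1(M)=H$, and the components $N$ of $M^R$ are indexed by the parities $n_i$ of the number of points on $C_i$, subject to $\sum n_i\equiv m$. For a generic path $b$ in $N$, let $b\cdot\w$ be the number of times that a point crosses a basepoint. We number the components of $C$ so that $C_1$ contains a basepoint $w$. For the complement of the basepoint divisors, computations like the next one appear in \cite{Bon}.

\begin{lemma}\label{lem:w1}
The image of $\pi_1(N)\to H$ is $\Lambda^+$. This group is generated by $C_2,\dots,C_l$ and the classes $\tr\gamma$ for loops $\gamma$ in $F$. The sign $(-1)^{w_1(N)(b)+b\cdot\w}$ of a loop $b$ descends to a character $\varepsilon_N$ of $\Lambda^+$, with
\[\varepsilon_N(\tr\gamma)=(-1)^{w_1(F)(\gamma)},\qquad \varepsilon_N(C_i)=(-1)^{n_i+1+|\w\cap C_i|}.\]
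\end{lemma}

\begin{proof}
Identify $H$ with the cycles of an invariant spine of $\Sigma\setminus w$. An invariant cycle has the form $z+\tau z+z_C$ with $z_C$ supported in $C$, and $z_C$ is a cycle modulo two. After subtracting some of $C_2,\dots,C_l$, the chain $z_C$ is divisible by two, and the whole cycle is a transfer. This gives the generators.

The image of $\pi_1(N)$ lies in $\Lambda^+$ because $R$ fixes $N$. We realize $\tr\gamma$ by moving a pair $\{z,\tau z\}$ around $\gamma$. If $n_i$ is odd, we realize $C_i$ by moving one point around it. If $n_i$ is even, we rotate two points through half a turn, which reverses orientation. These loops have the stated signs.

Finally, suppose that $b$ bounds a disk $D$ in $M$, with double $\tilde D$. Then $\mu(D)=\langle c_1(M),\tilde D\rangle=n_\w(\tilde D)$. Modulo two, the left side is $w_1(N)(b)$. The right side is $b\cdot\w$, since the intersections of $\tilde D$ with the divisors off $b$ come in pairs. So $b$ has sign $+1$.
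\end{proof}

The real Spin$^c$-structures correspond to the components of the space of paths from $\T_\alpha$ to $M^R$; see \cite[Section 3]{GM1} and \cite{Bon}. By Lemma \ref{lem:w1}, those belonging to $N$ form a torsor over
\[G=H/(A+\Lambda^+).\]
Explicitly, $\s(\x)-\s(\y)=[a-b]$, where $a\subset\T_\alpha$ and $b\subset N$ are paths from $\y$ to $\x$. Any structure can be represented by a generator after finger moves: drag the alpha curves along the strands of a path in that component. The existing generators survive. We call a diagram \emph{full} if every torsion structure is represented.

By pushing curves into $U$, a quaternionic character $\theta$ gives a character of $H$ that is trivial on $A$. We say that $\theta$ is \emph{adapted} to $N$, and to the structures belonging to $N$, if $\theta|_{\Lambda^+}=\varepsilon_N$. As $\lambda|_F=w_1(F)$, this holds automatically on transfers. So it only prescribes the values $\theta(C_i)$ for $i\ge2$, and $\theta$ is adapted to at most one component.

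\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\s$ belong to $N$. The boundaries of periodic strips in $\s$ are exactly the elements $u\in A\cap\Lambda^+$. The Mayer--Vietoris isomorphism $A\cap\tau A\cong H_2(Y)$ identifies these with the classes $\xi$ satisfying $\tau_*\xi=-\xi$. For such a strip, \eqref{eq:index} gives $d(\phi)=\frac12\langle c_1(\s),\xi\rangle$. As in the last proof, $(-1)^{d(\phi)}=\varepsilon_N(u)$. So $\s$ is even if and only if $\varepsilon_N$ is trivial on $A\cap\Lambda^+$. This holds if and only if $\varepsilon_N$ extends to a character $\theta_0$ of $H/A=H_1(U)$.

It remains to extend such a $\theta_0$ to a quaternionic character. The space $X\setminus L$ is the union of a copy of $U$ and an interval bundle over the interior of $F$. Choose a loop $e$ crossing $F$ once if $F$ is two-sided, and a one-sided curve $e\subset F$ otherwise. By van Kampen's theorem, $\theta_0$ extends to a homomorphism $\pi_1(X\setminus L)\to U(1)\cup jU(1)\subset\mathbb H^\times$ with $e\mapsto j$. The relations to check are $\theta_0(\tau\gamma)=\theta_0(\gamma)^{-1}$ for loops $\gamma$ in $\Sigma\setminus C$, and $\theta_0(\tr e)=j^2$ in the one-sided case. Both follow from Lemma \ref{lem:w1}. Every element of $jU(1)$ squares to $-1$ and inverts $U(1)$ under conjugation, so the restriction to $\pi_1(Y\setminus C)$ is quaternionic.
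\end{proof}

Let $\theta$ be adapted to $N$. For $\x,\y\in\T_\alpha\cap N$, choose paths $a$ and $b$ as above. Orient $\T_\alpha$, and orient $N$ along $b$. Let $\epsilon(b)$ be the product of the resulting intersection signs at $\x$ and $\y$, and put
\[\Phi_\theta(\x,\y)=\epsilon(b)\,(-1)^{b\cdot\w}\,\theta([a-b]).\]
This is independent of $a$ because $\theta$ is trivial on $A$, and of $b$ because $\theta|_{\Lambda^+}=\varepsilon_N$. Concatenating paths shows that $\Phi_\theta(\x,\y)\Phi_\theta(\y,\mathbf z)=\Phi_\theta(\x,\mathbf z)$. If $a$ and $b$ bound a strip $\phi$, then $\epsilon(b)=(-1)^{\mu(\phi)}$, and so
\begin{equation}\label{eq:strip}
\Phi_\theta(\x,\y)=(-1)^{d(\phi)}.
\end{equation}

\begin{definition}
In a full diagram, choose a generator $\y_\ft$ in each torsion structure $\ft$ belonging to $N$. For $\x\in\T_\alpha\cap N$, define $\gr_\theta(\x)\in\R/2\Z$ by
\begin{equation}\label{eq:def}
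e^{i\pi\gr_\theta(\x)}=|T|^{-1/2}\sum_\ft\Phi_\theta(\x,\y_\ft)\,e^{i\pi\gr_R(\y_\ft)} .
\end{equation}
Any other diagram is first made full by finger moves.
\end{definition}

By \eqref{eq:strip}, each term is independent of the choice of $\y_\ft$. We must show that the right side is invariant, and that it has modulus one.

\begin{lemma}\label{lem:inv}
The Heegaard moves preserve adaptedness. A continuation strip $\phi$ multiplies the right side of \eqref{eq:def} by $(-1)^{d(\phi)}$, and a stabilization preserves it.
\end{lemma}

\begin{proof}
Moves of type (i) do not change $N$ or $A$. Let $\phi_1,\phi_2$ be continuation strips from $\x_1,\x_2$ to $\y_1,\y_2$. Transport the paths used for $\Phi_\theta(\x_1,\x_2)$ along the boundaries of these strips. The class $[a-b]$ is unchanged modulo $A$, and the signs change as in \eqref{eq:strip}. Hence
\[\Phi_\theta(\y_1,\y_2)=(-1)^{d(\phi_1)+d(\phi_2)}\Phi_\theta(\x_1,\x_2).\]

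A free stabilization changes neither $n_i$ nor the framing of $C_i$. A fixed point stabilization on $C_i$ changes the parity $n_i$. It also adds a meridian to the pushoff of $C_i$, and $\theta$ takes the value $-1$ on a meridian. So adaptedness is preserved. So is $G$, because the transfers of the new curves in $F$ eliminate exactly the new generators of $H_1(U)$. Choosing $a$ and $b$ to miss the disks where the handles are attached, and keeping $\mathbf e$ constant, we get $\Phi_\theta(\x_1\cup\mathbf e,\x_2\cup\mathbf e)=\Phi_\theta(\x_1,\x_2)$.

With Proposition \ref{prop:Q}, this proves the lemma term by term for full diagrams. The general case follows, since a composite of moves of type (i) is again an isotopy of $\T_\alpha$, and stabilizations commute with finger moves made away from them.
\end{proof}

\subsection{The Gauss sum}
We evaluate the terms of \eqref{eq:def} by equivariant surgery. Any handlebody $U'$ with boundary $\Sigma$ determines a real three-manifold $Y'=U'\cup_\tau U'$. Primes will denote the objects associated to $Y'$.

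\begin{lemma}\label{lem:surgery}
After simultaneous free stabilizations, $U'$ and $U$ have attaching curves $\bsa'$ and $\bsa$ as follows. For $j\le n$, the curves $\alpha_j'$ and $\alpha_j$ meet once, with $\alpha'_j\cdot\alpha_j=1$. For $j>n$, the curve $\alpha_j$ is a small Hamiltonian translate of $\alpha_j'$. Curves with different indices are disjoint. If $F$ is orientable, it stays orientable. We may take $n$, and then the number of stabilizations, to be any sufficiently large integers.
\end{lemma}

\begin{proof}
The mapping class group of $\Sigma$ is generated by Dehn twists. So $U$ is obtained from $U'$ by $\pm1$ surgeries, relative to the surface framing, on curves $k_1,\dots,k_n$ in distinct levels of a collar $\Sigma\times I\subset U'$. Trivial curves may be added. Each surgery cuts along a level and reglues, so it does not affect the height function of the collar. Therefore disjoint arcs in the collar that miss the $k_j$ and have one critical point each are simultaneously boundary parallel, in both $U'$ and $U$.

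At each crossing of the projection of the link to $\Sigma$, drill out a short such arc that follows the deeper strand and passes between the two strands. The $k_j$ can then be isotoped to disjoint curves on the boundary. Next drill out a short arc passing transversely under each $k_j$. Its parallelism disk has a boundary $\alpha_j'$ that meets $k_j$ once and misses the other components. Twist $k_j$ along $\alpha_j'$ to obtain the surgery slope $\alpha_j$. Complete the $\alpha_j'$ to a system of attaching curves, sliding the new curves off the $\alpha_j$. Further trivial arcs may be drilled out. The two ends of each arc are close together and can be taken away from $C$, so orientability of $F$ is preserved.
\end{proof}

\begin{proposition}\label{prop:gauss}
If $\theta$ is adapted to $N$, then the torsion structures belonging to $N$ form a nonempty torsor over $T$, and the right side of \eqref{eq:def} has modulus one.
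\end{proposition}

\begin{proof}
\emph{Step 1: the cobordism.} The Lagrangian complements of $\Lambda^+$ in $H$ form an affine space over the integral symmetric matrices, so they are Zariski dense among all Lagrangians. Choose such a complement $A'$ transverse to $\Lambda^-$ and to $\tau A$, and realize it by a handlebody $U'$. Then $G'=0$, and both $Y'$ and $U\cup_\Sigma\tau U'$ are rational homology spheres. Apply Lemma \ref{lem:surgery}, which preserves these properties. By Lemma \ref{lem:inv}, it suffices to treat the resulting diagram.

Let $A_0\subset H$ be spanned by the $\alpha_j$ with $j>n$. Define rational $n\times n$ matrices $B^\pm$ by
\[\alpha_i\equiv\sum_{j\le n}B^\pm_{ij}\,\alpha_j'\pmod{(A_0+\Lambda^\mp)\otimes\Q}.\]
The matrix $B=B^-$ is integral and presents $G$. Let $W$ be the cobordism from $Y'$ to $Y$ given by $2$-handles along the $k_j$ and the $\tau k_j$. We use the same letters for the corresponding basis of $H_2(W;\Q)$. For a curve $\gamma\subset\Sigma$, the linking number of $\gamma$ with $k_j$ in $Y'$ is $p(\gamma)\cdot\alpha_j$, where $p$ is the projection to $A'\otimes\Q$ along $\tau A'\otimes\Q$. Now $p(\alpha_i\pm\tau\alpha_i)$ is the projection of $\alpha_i$ to $A'\otimes\Q$ along $\Lambda^\mp\otimes\Q$. So on the $\pm1$ eigenspace of $\tau$, in the basis $k_j\pm\tau k_j$, the intersection form of $W$ is $2B^\pm$. In particular $B^\pm$ is symmetric. Writing $\sigma^\pm=\sig B^\pm$, we have $\sigma(W)=\sigma^++\sigma^-$.

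For three Lagrangians, let $s(L_0,L_1,L_2)$ be the signature of the form $u_0\cdot u_1$ on the triples $u_i\in L_i$ with sum zero. From the definitions, $\sig Q=s(A,\Lambda^+,\Lambda^-)$ and $\sigma^\pm=s(A,A',\Lambda^\mp)$. The cocycle identity for this triple index \cite{CLM} gives
\begin{equation}\label{eq:sig}
\sig Q-\sig Q'=\sigma^+-\sigma^- .
\end{equation}

\emph{Step 2: triangles.} Apply finger moves to $\bsa\cup\bsa'$ so that the diagram for $Y$ is full, both $\T_\alpha$ and $\T_{\alpha'}$ meet $N$, and $\T_\alpha\cap\T_{\beta'}$ represents every Spin$^c$-structure. Fix $\x'\in\T_{\alpha'}\cap N$, and let $\Theta$ be the top generator of $\T_\alpha\cap\T_{\alpha'}$. Since $H=A'+\Lambda^+$, each $\x\in\T_\alpha\cap N$ is the output of a triangle $\psi\in\pi_2(\Theta,\x',\x)$ with boundary on $\T_\alpha$, $\T_{\alpha'}$ and $N$. Its double $\tilde\psi$ is a rectangle, which determines a Spin$^c$-structure on $W$. The involution conjugates this structure, so its Chern class is anti-invariant. Put
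\[d(\psi)=\mu(\psi)-n_\w(\tilde\psi),\qquad c(\psi)=\big(\langle c_1,k_j\rangle\big)_{j}\in\Q^n .\]
Then $\s(\x)$ is torsion if and only if $c=c(\psi)$ lies in $B\Q^n$. In that case $c_1^2=2c^tB^{-1}c$, where $B^{-1}c$ denotes any preimage of $c$.

The rectangle is the composite of two triangles meeting at a point of $\T_\alpha\cap\T_{\beta'}$. The degree formula of \cite[Section 7]{OS2} and \cite{Zem} applies to each of them. If $\s(\x)$ is torsion, it gives
\[\gr_\Q(\x)-\gr_\Q(\x')+\mu(\tilde\psi)-2n_\w(\tilde\psi)=\tfrac14\big(c_1^2-4n-3\sigma(W)\big).\]
Formula \eqref{eq:index} is a statement about linear boundary value problems. It also holds for $\psi$, viewed as going from $\x'$ to $\x$, because rounding the corner at $\Theta$ and at its mirror image changes $\mu(\tilde\psi)$ by twice as much as $\mu(\psi)$. Combining these formulas with \eqref{eq:sig}, we obtain
\begin{equation}\label{eq:degree}
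\gr_R(\x)-\gr_R(\x')+d(\psi)=\tfrac14c^tB^{-1}c-\tfrac n2-\tfrac18\sigma^+-\tfrac58\sigma^- .
\end{equation}

Fix one triangle $\psi_0$, with output $\x_0$. The edges of $\psi_0$ and $\psi$ on $\T_\alpha$ and $N$ form paths $a$ and $b$ from $\x_0$ to $\x$. The loop $a-b$ is homologous to the loop formed by the two edges on $\T_{\alpha'}$. Let $k\in A'/A_0=\Z^n$ be its class. Then
\begin{equation}\label{eq:k}
\s(\x)-\s(\x_0)=[k],\qquad \Phi_\theta(\x,\x_0)=(-1)^{d(\psi)-d(\psi_0)}\theta(k),\qquad c(\psi)=c(\psi_0)\pm2k,
\end{equation}
with a sign that is fixed once and for all. The second equation holds because the parity of the index of a triangle is determined by the intersection signs at its corners. For the third, apply the Chern class formula \cite[Proposition 6.3]{OS2} to the periodic domain $P_j$ of $(\bsa,\bsa',\bsb')$ that represents $k_j$. Place the dual spider at $\Theta$, with its long leg following the edge on $\T_{\alpha'}$. Replacing $\psi_0$ by $\psi$ changes the spider number by the intersection of $\partial_{\beta'}P_j$ with $\sum k_i\alpha_i'$, which is $\pm k_j$. Since $\pi_1(M)=H$, every $k$ satisfying the first equation arises from a triangle with output $\x$.

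\emph{Step 3: the sum.} Let $u\in\Z^n$ satisfy $Bu=0$. Then $\sum u_j\alpha_j\in A_0+\Lambda^+$, so $\sum u_j(k_j-\tau k_j)$ comes from an anti-invariant integral class in $H_2(Y)$. As $\s(\x_0)$ is even, $c(\psi_0)\cdot u$ is an even integer. The kernel of $B$ is a summand of $\Z^n$, so some $k$ makes $c(\psi_0)\pm2k$ orthogonal to it. Hence a torsion structure belongs to $N$, and we may take $\x_0$ to lie in it.

The torsion structures then correspond to the classes of $k$ in $(\Z^n\cap B\Q^n)/B\Z^n=T$. By \eqref{eq:degree} and \eqref{eq:k}, the terms of \eqref{eq:def} are a fixed unit complex number times
\begin{equation}\label{eq:term}
\eta(k)=\theta(k)^{-1}e^{i\pi c^tB^{-1}c/4},\qquad c=c(\psi_0)\pm2k .
\end{equation}
In particular $\eta$ descends to $T$. It satisfies $\eta(k+k')\eta(0)=\eta(k)\eta(k')\,e^{2\pi i\,k^tB^{-1}k'}$, and the pairing $k^tB^{-1}k'\in\Q/\Z$ is nondegenerate on $T$. Therefore
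\[\Big|\sum_k\eta(k)\Big|^2=\sum_{k'}\frac{\eta(k')}{\eta(0)}\sum_ke^{2\pi i\,k^tB^{-1}k'}=|T|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
By Proposition \ref{prop:gauss}, formula \eqref{eq:def} defines $\gr_\theta$, and $\Phi_\theta(\x,\y)=e^{i\pi(\gr_\theta(\x)-\gr_\theta(\y))}$. By \eqref{eq:strip} and Lemma \ref{lem:inv}, it is an absolute grading. The construction uses only the diagram and $\theta$, so a diffeomorphism $f$ satisfies
\begin{equation}\label{eq:natural}
\gr_\theta(f_*\x)=\gr_{f^*\theta}(\x).
\end{equation}
For (c), the character $\chi$ is trivial on $A+\Lambda^+$, and $\Phi_{\theta'}(\x,\y)=\chi(\s(\x)-\s(\y))\Phi_\theta(\x,\y)$. Substituting this into \eqref{eq:def} gives \eqref{eq:change}.
\end{proof}

\section{Relation to \texorpdfstring{$\grh$}{gr-hat}}

\subsection{The comparison}
We recall the construction of \cite[Section 3.2]{Sri}. There $F$ is a Seifert surface in the class $S$, and the last $l-1$ alpha curves are small circles about the basepoints on $C_2,\dots,C_l$. The number $m$ is even. The orientation of $F$ and the ordering of $L$ orient the complement of the basepoint divisors in $M^R$. The torus $\T_\alpha$ is oriented by means of the exact sequence, with real coefficients,
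\begin{equation}\label{eq:les}
0\to H_2(X)\to H^1(F)\to H_1(U,\w)\to H_1(X,\w)\to0 .
\end{equation}
Here $H^1(F)$ is oriented using only $F$ and the ordering, while $H_1(X)$ and $H_2(X)$ are oriented dually. Then $(-1)^{\grh(\x)}$ is the intersection sign $\sgn(\x)$.

For such a diagram, put $\sigma(L)=-\sig Q$. This does not depend on the diagram or on $S$. Indeed, every Heegaard move preserves the sum of $\sig Q$ and the total framing of $C$. The total framing is the same for any two Seifert surfaces of the oriented link $L$, because the difference of their boundaries is a combination of meridians that is nullhomologous in $X\setminus L$, and so pairs trivially with $S$.

The character $\theta_S$ is trivial on $H$, since the interior of $U$ projects to the complement of $F$. By Lemma \ref{lem:w1}, it is adapted to the component $N$ on which every $n_i$ is even. Choosing $b$ to miss the basepoints shows that $\Phi_{\theta_S}(\x,\y)=\sgn(\x)\sgn(\y)$. So on $N$,
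\begin{equation}\label{eq:Gamma}
e^{i\pi(\gr_{\theta_S}-\grh)}=\Gamma,\qquad\text{where}\quad\Gamma=|T|^{-1/2}\sum_\ft\sgn(\y_\ft)\,e^{i\pi\gr_R(\y_\ft)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:compare}(a) and (b)]
Define $\kappa$ by $\Gamma=e^{i\pi(\kappa+\frac38\sig Q)}$. The computation in \cite[Proposition 3.3]{Sri} shows that $\grh$ is preserved by real isotopies, real handleslides and local free stabilizations. It applies equally to a free stabilization in our wider sense that keeps $F$ orientable. In that case $\alpha_{m+1}$ projects to the meridian of the new tube, and $\alpha_{m+2}$ is the only alpha curve running over the tube. So the middle map of \eqref{eq:les} is block triangular, with the same diagonal blocks as for a local stabilization. Hence all of these moves preserve $\kappa$.

Now use the notation of Proposition \ref{prop:gauss}, with the small circles common to $\bsa$ and $\bsa'$. Arrange that the product orientation of $\T_{\alpha'}$ is Srivastava's. Since every $n_i$ is even, the orientation of $N$ reverses across each basepoint divisor. So for the product orientation of $\T_\alpha$, the sign of $\x$ is $(-1)^{d(\psi)}\sgn(\x')$ times a sign depending only on $n$ and $m$.

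The middle map of \eqref{eq:les} is given by the pairing of $H^1(F)\cong\Lambda^-\otimes\R$ with the alpha curves. In the basis dual to $\alpha_1',\dots,\alpha_g'$, it is block triangular with diagonal blocks $B^+$ and the identity. Up to a universal sign, the duality of $H_2(X)$ and $H_1(X)$ is the standard one between the kernel and cokernel of $B^+$. Diagonalize $B^+$ by a rotation. It has $b^+=\frac12(n-b_1(X)+\sigma^+)$ positive eigenvalues, and we find that
\[\sgn(\x)=\delta\,(-1)^{b^+}(-1)^{d(\psi)}\sgn(\x'),\]
where the sign $\delta$ depends only on $n$, $m$, $l$ and $b_1(X)$.

In \eqref{eq:term} we now have $\theta(k)=1$. The invariance of $\eta$ under $k\mapsto k+Bu$ says that $c\cdot u+u^tBu\in2\Z$ for all $u\in\Z^n$. That is, $c$ is an integral characteristic vector. After splitting off the kernel of $B$, van der Blij's formula \cite{vdB} gives $\sum_ce^{i\pi c^tB^{-1}c/4}=|T|^{1/2}e^{i\pi\sigma^-/4}$, where $c$ runs over the characteristic vectors in $B\Q^n$ modulo $2B\Z^n$. Also $\Gamma'=\sgn(\x')e^{i\pi\gr_R(\x')}$, because $G'=0$. So \eqref{eq:degree} yields
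\[\Gamma/\Gamma'=\delta\,e^{i\pi\left(b^+-\frac n2-\frac18\sigma^+-\frac38\sigma^-\right)}=\delta\,i^{-b_1(X)}\,e^{\frac{3\pi i}8(\sigma^+-\sigma^-)} .\]
By \eqref{eq:sig}, this means that $e^{i\pi(\kappa-\kappa')}=\delta\,i^{-b_1(X)}$.

Consider two diagrams, possibly for different manifolds, with the same $l$ and $b_1(X)$. Stabilize until the Seifert surfaces have the same genus, and identify them, respecting orientations, orderings and basepoints. We can choose a single $U'$ satisfying the transversality conditions for both, and apply Lemma \ref{lem:surgery} with the same $n$ and $m$. The last formula shows that the two values of $\kappa$ agree. The unknot in $S^3$ has one generator, with $\sgn=1$ and $\gr_R=0$, so there $\kappa=0$. Together with \eqref{eq:Gamma}, this proves the formula in (a).

On any other component of $M^R$, some $n_j$ with $j>1$ is odd. As in \cite[Proposition 4.1]{Sri}, exchange the two points where the small alpha circle meets $C_j$. This preserves the real Spin$^c$-structure and multiplies the sign of a generator by $(-1)^{n_j}=-1$. So the Euler characteristic vanishes, which completes (a).

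Part (b) follows from (a) and Theorem \ref{thm:main}, since $\theta_{S+2v}(h)=(-1)^{v\cdot\pi(h)}\theta_S(h)$.
\end{proof}

This argument does not use the comparison of Seifert surfaces in \cite[Propositions 3.1 and 3.2]{Sri}.

\subsection{Double branched covers of knots}

\begin{proof}[Proof of Corollary \ref{cor:knots}]
Since $X=S^3$, we have $H=A\oplus\Lambda^-$ and $\Lambda^+=(1+\tau)A$, and $\pi:A\to H_1(F)$ is an isomorphism. For $a,a'\in A$, the linking number of $\pi(a)$ with the double pushoff $a'+\tau a'$ of $\pi(a')$ is $a\cdot\tau a'$. So $-Q$ is the symmetrized Seifert form. It is even, with signature $\sigma=\sigma(K)$ and determinant $\pm D$.

Let $A^\#$ be the dual lattice. The map $y\mapsto h=y-\tau y$ identifies $A^\#$ with $\Lambda^-$ and $A^\#/A$ with $G$. The pairing $k^tB^{-1}k'$ on $G$ is the intersection number of $h'$ with the projection of $h$ to $A\otimes\Q$ along $\Lambda^+\otimes\Q$. That projection is $2y$, so the pairing equals $-2Q(y,y')$.

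Put $\zeta(\s)=\sgn(\x)e^{i\pi\gr_R(\x)}$ for $\x$ in $\s$. We saw that this is a constant multiple of $e^{i\pi c^tB^{-1}c/4}$. As $D$ is odd, some characteristic vector lies in $B\Z^n$. For the corresponding structure $\s_0$, the function $h\mapsto\zeta(\s_0+h)$ is invariant under $h\mapsto-h$. On a group of odd order, a quadratic function with this symmetry is determined by its pairing and its value at zero. Thus
\[\zeta(\s_0+h)=\zeta(\s_0)\,e^{-2\pi iQ(y,y)},\]
and the last factor is a $D$-th root of unity. Milgram's formula \cite[Appendix 4]{MH} gives $\sum_ye^{-\pi iQ(y,y)}=\sqrt D\,e^{i\pi\sigma/4}$. Doubling a nondegenerate quadratic form on a group of odd order $D$ multiplies its Gauss sum by $(\frac2D)$. Since $\Gamma=e^{-3\pi i\sigma/8}$, we get
\[\zeta(\s_0)\,e^{i\pi\sigma/8}=\Big(\frac2D\Big)(-1)^{\sigma/2}=\Big(\frac{-2}D\Big),\]
using the classical congruence $\sigma\equiv D-1\pmod4$. Hence $\big(\zeta(\s)e^{i\pi\sigma/8}\big)^D=(\frac{-2}D)$ for every $\s$, which is the claim.
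\end{proof}

\section{The Euler characteristic}

\subsection{Dependence on the Seifert class}
For a knot $L\subset X$, let $\Delta_S(t)$ be the order of the first homology of the infinite cyclic cover of $X\setminus L$ defined by $S$. Up to sign, the following extends the knot case of \cite[Proposition 1.6]{Sri} from $S^3$ to any $X$.

\begin{proposition}\label{prop:alex}
The total Euler characteristic satisfies $|\widehat\chi_S|=|\Delta_S(i)|$.
\end{proposition}

\begin{proof}
The curve $C$ cuts $\Sigma$ into two halves, so $H=V\oplus\tau V$ with $V\cong H_1(F)$. Write $\alpha_j=a_j+\tau b_j$. Let $a$ and $b$ be the $g\times g$ matrices with these columns, and let $J$ be the intersection matrix of $V$. Then $a^tJa=b^tJb$, because $A$ is Lagrangian. By the Mayer--Vietoris sequence of the infinite cyclic cover, $\Delta_S(t)\doteq\det(a+tb)$.

In $\operatorname{Sym}^g(\Sigma\setminus w)$, the intersection number of the fixed set with a product of $g$ curves is an alternating multilinear function of their homology classes. Suppose that each curve lies in one half of $\Sigma$. Then an intersection point matches the curves in one half with the mirror images of those in the other. So this function is, up to an overall sign, the Pfaffian of the skew form $(a+\tau b,a'+\tau b')\mapsto a\cdot b'+b\cdot a'$. Thus $\widehat\chi_S=\pm\operatorname{Pf}(a^tJb+b^tJa)$. Now take Pfaffians in the identity
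\[(a+ib)^tJ(a+ib)=i\,(a^tJb+b^tJa).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}(c)]
Start with the knot in $\#^2S^1\times S^2$ whose exterior is $F_0\times S^1$, where $F_0$ is a punctured torus. Let $\gamma_1,\gamma_2\subset F_0$ be curves meeting once. Put $S=[F_0]$ and $S'=S+2[\gamma_1\times S^1]$. Both classes are fibers of fibrations with trivial monodromy, so both polynomials are $(t-1)^2$. Replace a neighborhood of $\gamma_2$ by a trefoil exterior, gluing the longitude of the trefoil to the meridian of $\gamma_2$. This preserves homology. By the satellite formula, it multiplies $\Delta_S$ by $\Delta(1)$ and $\Delta_{S'}$ by $\Delta(t^2)$, where $\Delta(t)=1-t+t^2$. Proposition \ref{prop:alex} gives the values $2$ and $6$.
\end{proof}

\subsection{Diffeomorphisms of odd degree}
A group with an odd automorphism has Euler characteristic zero. To see that it is nonzero, we use manifolds whose complexes split more finely than by real Spin$^c$-structures.

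Let $E$ be a compact, connected, oriented three-manifold with boundary $\R^2/\Z^2$. Let $\tau$ exchange the two coordinates of $\partial E$, let $C$ be the diagonal, and let $w$ be the origin. Gluing two copies of $E$ by $\tau$ gives a real three-manifold $Y=E\cup_\tau E$ with fixed set $C$. Write $s=[C]\in H_1(E)$, and assume that
\[H_1(E)=\Z t\oplus\langle s\rangle,\quad\text{with $s$ of even or infinite order.}\]
Since $\partial E\setminus C$ is an annulus, $H_1(Y\setminus C)$ is the sum of two copies of $H_1(E)$ amalgamated along $s$. Take a character of $H_1(E)$ with $s\mapsto-1$ on the first copy, and its inverse on the second. This is a quaternionic character $\theta$, so every real Spin$^c$-structure is even.

Let $\mathcal T(E)$ be the maximal abelian torsion of $E$ \cite{Tur}. Up to a unit, we can write
\[(1-s)\,\mathcal T(E)=p_0+p_1t+p_2t^2+\cdots,\qquad p_i\in\Z[\langle s\rangle].\]
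The next lemma is in the spirit of the pairing theorem of \cite{LO}, but we prove it directly.

\begin{lemma}\label{lem:split}
The group $G$ is infinite cyclic, generated by $t$. If $p_0$ and $p_1$ are nonzero, then $\widehat{\HFR}$ is nonzero in two structures $\s$ and $\s+t$.
\end{lemma}

\begin{proof}
Choose $r$ arcs in $E$ with generic endpoints, whose complement is a handlebody. Let $\bsa_0$ be $r+1$ attaching curves for this handlebody, and let $\bsb_0$ be the meridians of the arcs. Let $\Sigma$ be $\partial E$ with tubes attached along the arcs and their mirror images. Then $\bsa=\bsa_0\cup\tau\bsb_0$ defines a real diagram for $Y$. Here $F$ is a M\"obius band with $r$ tubes. The transfers of curves in $F$ kill $\bsb_0$, the generators of $H_1(U)$ coming from the mirror tubes, and $s$. So $G=H_1(E)/s$.

The curves $\bsb_0$ meet no alpha curves other than $\bsa_0$. So a real generator consists of $r$ points of $\bsa_0\cap\bsb_0$, their mirror images, and one point of $\bsa_0\cap C$. These correspond to the generators of the diagram $(\bsa_0,\bsb_0\cup C)$, with a basepoint on each side of $C$ next to $w$. That diagram describes $E$ with two sutures parallel to $C$. Given two generators, choose connecting paths $a_0\subset\bsa_0$, $b_0\subset\bsb_0$ and $c\subset C\setminus w$. Their sutured Spin$^c$-structures differ by the class of $z=a_0-b_0-c$ in $H_1(E)$. Using the paths $a=a_0+\tau b_0$ and $b=b_0+\tau b_0+c$, we see that $\Phi_\theta$ is $\theta(z)$ times the product of the two sutured signs. So within one sutured Spin$^c$-structure, the real and sutured relative $\Z/2$ gradings agree. By \cite[Theorem 1]{FJR} and multiplicativity of torsion, the signed counts of generators in these structures are the coefficients of $(1-s)\mathcal T(E)$. It therefore suffices to show that, for a suitable diagram, the differential on $\widehat{\CFR}$ preserves sutured Spin$^c$-structures.

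Choose loops $\eta_1,\eta_2\subset\partial E$ based at $w$, close to the first coordinate circle and disjoint away from $w$. We arrange that the first half of $\eta_1$ misses $\bsb$ and its second half misses $\bsa$, and that the opposite holds for $\eta_2$. This asks only that $\bsa_0$ miss four arcs issuing from $w$, so it can be achieved by an isotopy. We then wind $\bsa_0$, away from these arcs, to make the diagram admissible.

Let $\mathcal D\geq0$ be the domain of a real strip with $n_w=0$, and let $a_0+\tau b_0$ be the part of its boundary on $\bsa$. Then $\partial\mathcal D=z-\tau z$, so $[z]\in H$ is invariant. The cycle $z$ misses $\tau\bsb_0$, so it has zero intersection with $\bsb_0$ as well. Modulo $\bsb_0$ and $\tau\bsb_0$, it is thus an invariant class in $H_1(\partial E)$, that is, $e[C]$ for an integer $e$. With one choice of sign, $a_0\cdot\eta_1=a_0\cdot\eta_2=\pm e$. We reach the midpoint of $\eta_1$ by going forward from $w$, and that of $\eta_2$ by going backward, crossing only alpha curves each time. So $\mathcal D$ has multiplicities $e$ and $-e$ at the two midpoints, in some order. Positivity forces $e=0$, and so $z$ vanishes in $H_1(E)$.
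\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Suppose that $E$ has an orientation preserving involution $f$ with
\begin{equation}\label{eq:f}
f_*t=t+js\ \text{ for an odd integer $j$},\qquad p_0\,(1+s^j)\neq0 .
\end{equation}
We may assume that $p_1\neq0$. Otherwise, replace neighborhoods of a generic knot in the class $t$ and of its image under $f$ by trefoil exteriors, equivariantly. This multiplies the torsion by $\Delta(t)\Delta(ts^j)$, so it changes $p_1$ to $-p_0(1+s^j)$.

After an isotopy, $f$ restricts to $\pm\mathrm{id}$ on the torus factor of a collar of $\partial E$. It then doubles to a diffeomorphism of $(Y,\tau,w)$. The anti-invariant part of $H_1(Y;\Q)$ has the basis $t-\tau t$, which $f$ fixes. Replacing $\s$ by $\s+t$ changes $c_1(\s)$ by twice the dual of this class. So real Spin$^c$-structures are determined by their rational Chern classes, and $f$ fixes each of them.

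By \eqref{eq:natural}, the degree of $f_*$ in $\s$ is $\gr_{f^*\theta}-\gr_\theta$. The character $\chi=f^*\theta/\theta$ has $\chi(t)=\theta(s)^j=-1$. By \eqref{eq:change}, the degrees in $\s$ and $\s+t$ have opposite parity. So $f_*$ is odd on one of the two nonzero groups given by Lemma \ref{lem:split}. It remains to find examples satisfying \eqref{eq:f}.

\emph{A nullhomologous branch locus.} Let $f(x,y,z)=(x,-y,x-z)$ on $\R^3/\Z^3$. Remove an invariant neighborhood of the circle $x=y=0$, and perform $+1$ surgery on the invariant circle $x=\frac12$, $z=\frac14$. The involution extends to the resulting manifold $E$. The group $H_1(E)$ is free on the classes $t$ and $s$ of the $x$- and $z$-circles, and $f_*t=t+s$. The surgery curve lies in a level of $z$, so $E$ fibers over the circle and $\mathcal T(E)\neq0$. Normalizing so that $p_0\neq0$, we get \eqref{eq:f}.

Choose coordinates on $\partial E$ in which $(1,0)$ is the boundary of a fiber and $(1,1)$ is the $z$-circle. Then $X$ is the filling of $E$ along $(1,-1)$, so $H_1(X)=\Z t$. The group $H_1(X\setminus L)$ is free on $t$ and the core $e$ of the M\"obius band $\partial E/\tau$, with $2e=s$. So $e$ is the class of a meridian of $L$, and the homomorphism $t\mapsto0$, $e\mapsto1$ defines a class $S$ as in Srivastava's theorem.

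\emph{A diffeomorphism that is the identity near $C$.} Let $D_1,\dots,D_5$ be the Dehn twists along the standard chain of curves on a closed surface of genus two, and let $Z$ be the mapping torus of $D_1^{-1}D_2D_3D_4D_5$. For a monodromy $\prod D_i^{\epsilon_i}$ with $\epsilon_i=\pm1$, the first homology of the mapping torus is $\Z\oplus\Z/(\epsilon_1+\epsilon_3+\epsilon_5)$. So $H_1(Z)=\Z$. The monodromy commutes with the hyperelliptic involution $f$ and permutes its six fixed points cyclically. These points sweep out a knot. Let $E$ be its exterior, and take $C$ to be its meridian. Then $H_1(E)=\Z t\oplus\langle s\rangle$ with $s$ of order six, and $f$ acts on $\partial E$ by a translation. So after the isotopy above, $f$ is the identity near $C$.

The quotient $E/f$ is the exterior of a closed $6$-braid in $S^1\times S^2$. Its meridian has order six, and $s$ maps to twice that meridian. Since $H_2(\Z/2;\Z)=0$, the coinvariants of $f$ on $H_1(E)$ inject into $H_1(E/f)$. Hence $f_*t=t+3s$. As $E$ fibers with $t$ of degree one, its torsion is a Lefschetz zeta function with constant term $1$. So $p_0=1-s$, and $(1-s)(1+s^3)\neq0$.
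\end{proof}

Two questions remain. We do not know whether a single example can have both of the extra properties in Theorem \ref{thm:odd}. It would also be interesting to know whether the grading of \cite{LM} obeys the change of class formula in Theorem \ref{thm:compare}(b), as the comparison conjectured there suggests.

\end{document}
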